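\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand\mC{\mathcal C}
\newcommand\mD{\mathcal D}
\newcommand\mP{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\begin{document}
\title{Deep holes of Reed-Solomon codes\\ by interpolation and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaipa classified the deep holes of Reed-Solomon codes of dimension
$k\ge\lfloor (q-1)/2\rfloor$, for every finite field and every evaluation set,
by a reduction to a theorem of Seroussi and Roth on MDS extensions. We give a
short proof that uses only Lagrange interpolation and one application of the
pigeonhole principle. The same count handles odd and even characteristic, and
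the theorem of Seroussi and Roth is obtained as a consequence.
\end{abstract}

\section{Introduction}\label{intro}

The greatest Hamming distance of a word from a code is the covering radius, and
the words at that distance are the deep holes. Let $\mD=\{x_1,\dots,x_n\}$ be a
set of $n$ elements of $GF(q)$, and let $1\le k<n$. The $[n,k,\mD]_q$
Reed-Solomon (RS) code $\mC$ is the space of functions on $\mD$ given by
polynomials of degree less than $k$. Every word $u:\mD\to GF(q)$ is given by a
unique polynomial $u(X)$ of degree less than $n$, its generating polynomial.
Recognizing deep holes of RS codes is computationally hard in general
\cite{GV}, but for $\mD=GF(q)$ Cheng and Murray predicted a simple answer. We
state it with the restrictions that characteristic two requires.

\begin{conjecture*}[Cheng and Murray \cite{CM}]
Let $\mD=GF(q)$ and $3\le k\le q-2$, with $k\ne q-3$ if $q$ is even. Then $u$ is
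a deep hole exactly when $\deg u(X)=k$.
\end{conjecture*}

Zhuang, Cheng and Li \cite{ZCL} classified the deep holes for arbitrary $\mD$
when $q$ is an odd prime and $k\ge (q-1)/2$. Kaipa extended their result to all
finite fields, and his theorem is the subject of this paper.

\begin{theorem}[Kaipa \cite{Kaipa}]\label{main}
Let $\mC$ be an $[n,k,\mD]_q$ RS code with $k\ge\lfloor (q-1)/2\rfloor$. The deep
holes of $\mC$ are exactly the words given on $\mD$ by
\[
 \alpha\,u_1(X)+u_2(X),\qquad \alpha\in GF(q)\setminus\{0\},\quad \deg u_2<k,
\]
where $u_2$ is a polynomial and $u_1$ is one of the following:
\begin{enumerate}
\item $X^k$;
\item $1/(X-\delta)$, with $\delta\in GF(q)\setminus\mD$;
\item $X^{k+1}+(x_1+\dots+x_n)X^k$, provided that $q$ is even and $n=k+3$.
\end{enumerate}
\end{theorem}

The proof in \cite{ZCL} is an induction along a tree of partial words. It
evaluates a series of determinants and invokes two theorems on restricted
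sumsets, one of which, that of Dias da Silva and Hamidoune \cite{DH}, is applied
in a prime field. The proof in \cite{Kaipa} passes to the dual code, quotes the
classification of MDS extensions by Seroussi and Roth \cite{SR}, and converts
the resulting syndromes back to polynomials. Its main difficulty thus lies in
\cite{SR}. (We have not had access to the text of \cite{SR}; as we recall it,
the proof is an induction on the dimension, with the smallest dimensions treated
separately.) Recent preprints prove the conjecture above, for $q>19683$ by Chen
and Huang \cite{CH} and for all $q$ by Fang \cite{Fang}. Both rely on
Theorem~\ref{main} for large $k$.

Our contribution is a direct proof, with no induction, dual code, determinant or
sumset theorem. On any $k+2$ points a deep hole agrees with a rational function
whose denominator has degree at most one, and so it has a \emph{pole} on the
projective line. A set of $k+3$ points carries $k+3$ poles, one for each omitted
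point. There is so little room for them that either two coincide, or three are
equal to their omitted points. In the first case a linear polynomial has two
roots, so all the poles coincide and the rational functions fit together. In the
second case a quadratic has three roots, and this produces the third family of
Theorem~\ref{main}.

Several ingredients have precedents. Starting from $k+2$ points and adding one
more is the idea behind the tree of \cite{ZCL}. The local rational functions are
the ``templates'' of Fang \cite{Fang}, who studies their failure to extend by
means of quadratic syndromes; they also solve the Welch--Berlekamp equation
\cite{WB} for one error. Chen and Huang \cite[Section~3]{CH} reduce to quadratic
syndromes using Hankel determinants. Our count is a form of the classical count
of pairs in an involution of a conic (see \cite{Hirschfeld}), which is carried
out orbit by orbit in \cite[Section~V]{Kaipa}. What we add is the organization of
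the whole proof around Lemma~\ref{count}, where counting the poles themselves
removes the need for normal forms and identifies the exception at the same time.

Section~\ref{notation} fixes notation and Section~\ref{poles} proves
Theorem~\ref{main}. Section~\ref{mds}, which is not needed for that proof, admits
$\infty$ as an evaluation point and derives the geometric form of the theorem.

\section{Notation}\label{notation}

Let $\mP_d$ be the space of polynomials of degree at most $d$ over $GF(q)$, and
let $PG(1,q)=GF(q)\cup\{\infty\}$. Put $\ell_t=X-t$ for $t\in GF(q)$, and
$\ell_\infty=1$. Each nonzero member of $\mP_1$ is a scalar multiple of exactly
one $\ell_t$, and any two of the $\ell_t$ form a basis of $\mP_1$. Words are
multiplied by polynomials pointwise. We omit the braces in $A\setminus\{a\}$ and
$A\cup\{z\}$.

For a word $w$ and a nonempty set $A\subseteq\mD$, let $[A]w$ be the coefficient
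of $X^{|A|-1}$ in the polynomial of degree less than $|A|$ that interpolates $w$
on $A$. This is the usual divided difference. It is linear in $w$, and for
$|A|\ge2$ and $a\in A$ we have
\begin{gather}
 [A]w=0\iff w \text{ agrees on $A$ with a member of }\mP_{|A|-2},\label{low}\\
 [A](\ell_a w)=[A\setminus a]w.\label{drop}
\end{gather}
The first statement is immediate. For the second, if $f$ interpolates $w$ on
$A\setminus a$, then $\ell_af$ interpolates $\ell_aw$ on $A$.

Every word agrees with some codeword on $k$ points, and $X^k$ agrees with none on
$k+1$ points. Hence the covering radius is $n-k$, and $u$ is a deep hole if and
only if
\begin{equation}\label{deep}
 [S]u\ne0\quad\text{for every $S\subseteq\mD$ with $|S|=k+1$.}
\end{equation}
Finally, the hypothesis $k\ge\lfloor (q-1)/2\rfloor$ is the same as $q\le 2k+2$.

\section{Deep holes and their poles}\label{poles}

In the two lemmas and the proposition below, $n\ge k+2$, $q\le2k+2$, and $u$ is a
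fixed word satisfying \eqref{deep}.

\begin{lemma}\label{pole}
For each $(k+2)$-subset $A$ of $\mD$ there is exactly one $\delta\in PG(1,q)$
with $[A](\ell_\delta u)=0$. It does not belong to $A$.
\end{lemma}

\begin{IEEEproof}
By \eqref{drop} and \eqref{deep}, the linear functional $\ell\mapsto[A](\ell u)$
on $\mP_1$ is nonzero at $\ell_a$ for every $a\in A$. Its kernel is therefore
one-dimensional, and is spanned by some $\ell_\delta$ with $\delta\notin A$.
\end{IEEEproof}

\begin{definition}
This point is the \emph{pole} $\pi(A)$ of $A$. A $(k+3)$-subset of $\mD$ is
\emph{regular} if all its $(k+2)$-subsets have the same pole.
\end{definition}

\begin{lemma}\label{count}
Suppose that a $(k+3)$-subset $E$ of $\mD$ is not regular, and put
$m_j=[E](X^ju)$ for $j=0,1,2$. Then:
\begin{enumerate}
\item $\pi(E\setminus a)=a$ for every $a\in E$;
\item $q$ is even, $m_0=m_2=0$ and $m_1\ne0$;
\item $E=\mD$.
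\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For $a\in E$ and $t\in PG(1,q)$, equation \eqref{drop} gives
\begin{equation}\label{pair}
 \pi(E\setminus a)=t\iff[E](\ell_a\ell_tu)=0.
\end{equation}
The $k+3$ poles $\pi(E\setminus a)$ are distinct. Indeed, if two of them were
equal to $\delta$, then $\ell\mapsto[E](\ell\,\ell_\delta u)$ would vanish on a
basis of $\mP_1$, hence at every $\ell_a$, and $E$ would be regular.

Only $q+1-(k+3)\le k$ points of $PG(1,q)$ lie outside $E$, so at least three of
these poles lie in $E$. By Lemma~\ref{pole}, $\pi(E\setminus a)$ can lie in $E$
only by being equal to $a$. So by \eqref{pair} the polynomial
\[
 Q(t)=[E](\ell_t^2u)=m_2-2m_1t+m_0t^2
\]
has three roots, and it vanishes identically. This gives 1), by \eqref{pair}
again, and also $m_0=m_2=2m_1=0$. If $m_1$ were zero, the right side of
\eqref{pair} would hold for every $t$, contrary to the uniqueness of poles. Hence
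$2=0$ in $GF(q)$, which proves 2).

For 3), suppose that $z\in\mD\setminus E$. For $a\in E$ put
$E_a=(E\setminus a)\cup z$. Then $\pi(E_a\setminus z)=a\ne z$. By 1), applied to
$E_a$, this set must be regular, and its common pole is $a$. For distinct
$a,b\in E$, the $(k+2)$-set $E_a\cap E_b$ now has both $a$ and $b$ as its pole, a
contradiction.
\end{IEEEproof}

\begin{proposition}\label{glue}
Either $n=k+3$ and $\mD$ is not regular, or there are
$\delta\in PG(1,q)\setminus\mD$ and $p\in\mP_k$ such that $\ell_\delta u=p$ on
$\mD$.
\end{proposition}

\begin{IEEEproof}
If the first alternative fails, then every $(k+3)$-subset of $\mD$ is regular, by
Lemma~\ref{count}. Fix a $(k+2)$-subset $A$, a point $a\in A$, and
$\delta=\pi(A)\notin A$. By \eqref{low}, $\ell_\delta u$ agrees on $A$ with some
$p\in\mP_k$. Let $z\in\mD\setminus A$. Since $A\cup z$ is regular, the set
$A'=(A\setminus a)\cup z$ also has pole $\delta$. Thus $z\ne\delta$, and
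$\ell_\delta u$ agrees on $A'$ with a member of $\mP_k$. That member equals $p$,
because the two agree at the $k+1$ points of $A\setminus a$. Hence
$\ell_\delta u=p$ at $z$ too.
\end{IEEEproof}

It remains to write these alternatives in the form of the theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Put $\sigma=x_1+\dots+x_n$, and let $u$ be a deep hole. If $n=k+1$, then
\eqref{deep} says that $\deg u(X)=k$, which is family 1). Otherwise apply
Proposition~\ref{glue}.

Suppose that $\ell_\delta u=p$ on $\mD$. Write $p=\alpha X^k+u_2$ if
$\delta=\infty$, and $p=\alpha+(X-\delta)u_2$ if not, with $\deg u_2<k$. Then
$\alpha\ne0$ because $u\notin\mC$, so $u$ is in family 1) or 2).

Suppose instead that $n=k+3$ and $\mD$ is not regular. By Lemma~\ref{count}, $q$
is even and $m_0=0$, so $u(X)=\alpha X^{k+1}+\beta X^k+u_2(X)$ with $\deg u_2<k$.
The generating polynomials of $Xu$ and $X^2u$ are $Xu(X)$ and
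$X^2u(X)-\alpha\prod_i(X-x_i)$. Their coefficients of $X^{k+2}$ give
$\alpha=m_1\ne0$ and $\beta+\alpha\sigma=m_2=0$. Thus $\beta=\alpha\sigma$, and
$u$ is in family 3).

Conversely, it suffices to show that no $u_1$ in the list agrees with a
polynomial $f\in\mP_{k-1}$ at $k+1$ points of $\mD$. In the first two families
this holds because $X^k-f$ and $1-(X-\delta)f$ are nonzero members of $\mP_k$. In
the third, $k+1$ roots of $X^{k+1}+\sigma X^k-f$ in $\mD$ would have sum
$\sigma$. The two remaining points of $\mD$ would then have sum zero, and so be
equal, which is impossible.
\end{IEEEproof}

The second family is empty when $\mD=GF(q)$, and we recover the following.

\begin{corollary}[Kaipa \cite{Kaipa}]
The conjecture of Cheng and Murray is true in the range
$k\ge\lfloor (q-1)/2\rfloor$.
\end{corollary}

\section{MDS extensions and codes of length $q+1$}\label{mds}

Now let $\mD=\{x_1,\dots,x_n\}$ be any subset of $PG(1,q)$. We regard members of
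$\mP_d$ as binary forms of degree $d$, so that the value at $\infty$ is the
coefficient of $X^d$. Evaluation respects products
$\mP_d\times\mP_e\to\mP_{d+e}$. A nonzero member of $\mP_d$ has at most $d$
zeros, and the members vanishing at $t$ form the space $\ell_t\mP_{d-1}$. The
code $\mC$ is obtained by evaluating $\mP_{k-1}$ on $\mD$.

For $|A|\ge2$, the restrictions of $\mP_{|A|-2}$ to $A$ form a hyperplane in the
space of functions on $A$. Let $[A]$ be any linear functional with this kernel.
Then \eqref{low} holds by definition, and \eqref{deep} says that $u$ has distance
at least $n-k$ from $\mC$. The two sides of \eqref{drop} vanish together, since a
polynomial that agrees with $\ell_aw$ on $A$ is divisible by $\ell_a$. This is
all that was used of \eqref{drop}. Lemmas~\ref{pole} and~\ref{count} and
Proposition~\ref{glue} therefore remain true with the same proofs. In
Lemma~\ref{count} the monomials $X^j$ are read in $\mP_2$, and
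$[E](\ell_\infty^2u)=m_0$ is the value at $\infty$ of the quadratic $Q$.

Let $c_r(t)$ be the column of values at $t$ of $1,X,\dots,X^{r-1}\in\mP_{r-1}$.
These columns represent the points of the standard rational normal curve in
$PG(r-1,q)$. Write $[\mD]w=\sum_i\nu_iw(x_i)$. Each $\nu_i$ is nonzero, because a
nonzero member of $\mP_{n-2}$ cannot have $n-1$ zeros. With $r=n-k$, put
\[
 H=[\,\nu_1c_r(x_1)\,|\,\cdots\,|\,\nu_nc_r(x_n)\,],
 \qquad\text{so that}\qquad
 Hu=\bigl([\mD](X^ju)\bigr)_{0\le j<r}.
\]
Any $r$ columns of $H$ are independent, and $H$ annihilates $\mC$ because
$\mP_{r-1}\mP_{k-1}\subseteq\mP_{n-2}$. So $H$ is a parity check matrix of $\mC$.

In the next theorem, the equivalence of 1) and 3) is Kaipa's geometric form of
Theorem~\ref{main}. Since $H$ is onto, the equivalence of 2) and 3) is the
extension theorem of Seroussi and Roth.

\begin{theorem}[\cite{SR,Kaipa}]\label{geom}
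Let $\mD\subseteq PG(1,q)$, $k\ge\max\{1,\lfloor(q-1)/2\rfloor\}$ and
$r=n-k\ge2$. For a word $u$ with syndrome $g=Hu$, the following are equivalent:
\begin{enumerate}
\item $u$ has distance $r$ from $\mC$;
\item $[H\,|\,g]$ generates an $[n+1,r]_q$ MDS code;
\item $g$ is a nonzero multiple of $c_r(\delta)$ for some
$\delta\in PG(1,q)\setminus\mD$, or else $q$ is even, $r=3$ and $g$ is a nonzero
multiple of $(0,1,0)^T$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Conditions 1) and 2) both say that $g$ lies in the span of no $r-1$ columns of
$H$.

Assume 1), so that $g\ne0$, and apply Proposition~\ref{glue}. If $n=k+3$ and
$\mD$ is not regular, then $g=(m_0,m_1,m_2)^T$, and Lemma~\ref{count} gives 3).
If $\ell_\delta u=p$ on $\mD$, then the functional $f\mapsto[\mD](fu)$ on
$\mP_{r-1}$ vanishes on $\ell_\delta\mP_{r-2}$, because
$p\,\mP_{r-2}\subseteq\mP_{n-2}$. It is therefore a multiple of evaluation at
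$\delta$, which means that $g$ is a multiple of $c_r(\delta)$.

Finally, assume 3). Any $r$ of the columns $c_r(t)$ are independent, which gives
2) in the first case. In the second case, if $(0,1,0)^T$ lay in the span of
$c_3(a)$ and $c_3(b)$ with $a\ne b$, then the coefficient of $X$ in
$\ell_a\ell_b$ would vanish. In characteristic two this coefficient is $a+b\ne0$
when both points are finite, and $1$ otherwise.
\end{IEEEproof}

\section{Conclusion}

We have proved the classification of deep holes for
$k\ge\lfloor (q-1)/2\rfloor$, over every finite field and for every evaluation
set, by comparing the poles of $(k+2)$-subsets. The same argument gives the
extension theorem of Seroussi and Roth, including length $q+1$. The bound on $k$
enters once, when Lemma~\ref{count} counts the points outside $E$. For smaller
$k$ there can be further deep holes \cite[Section~V]{Kaipa}, and we make no claim
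about that range.

\end{document}
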